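\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Non-isotopic Symplectic Surfaces in the Neck of a Fiber Sum]
{Non-isotopic Symplectic Surfaces\\ in the Neck of a Fiber Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R17, 57M05; Secondary 53D35, 57R95}

\begin{abstract}
We give a short proof of the theorem of Park, Poddar and Vidussi that,
in each genus greater than one, a simply connected symplectic
four-manifold can contain infinitely many homologous, non-isotopic
symplectic surfaces. Our surfaces lie in the separating hypersurface
of a single fiber sum, so one application of the Seifert--Van Kampen
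theorem suffices to find the fundamental groups of their complements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A homology class in a simply connected symplectic $4$-manifold need not
determine its symplectic representatives up to isotopy. Fintushel and
Stern \cite{FS1} showed this for tori by a braiding construction.
Other families of tori come from the cables of a fibered knot
\cite{EP1,V}, and Etg\"u and Park \cite{EP2} found that these can be
told apart by the fundamental groups of their complements. In higher
genus, Smith \cite{Sm} and later Hays and Park \cite{HP} gave examples
in manifolds that are not simply connected. The simply connected case
was settled by Park, Poddar and Vidussi \cite[Theorem~1]{PPV}. The
purpose of this note is to give a simpler proof of their theorem, in
the following form.

\begin{theorem}\label{main}
Let $q\geq 1$ be an integer. There are closed, simply connected,
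symplectic $4$-manifolds $X$, each with a family
$\{\Xi_{p,q}\mid p\in\zz,\ \gcd(p,q)=1\}$ of homologous, connected,
symplectic surfaces of genus $q+1$ and self-intersection $0$, such
that the groups $\pi_1(X\setminus\Xi_{p,q})$ are pairwise
non-isomorphic. In particular, for $p\neq p'$ the pairs
$(X,\Xi_{p,q})$ and $(X,\Xi_{p',q})$ are not homeomorphic, and the
two surfaces are not isotopic.
\end{theorem}

The proof in \cite{PPV}, which is the only earlier one we know, starts
with cabled tori in the knot surgery manifold $E(2)_K$ and doubles that
manifold along a surface meeting the tori. The resulting surfaces cross
the gluing hypersurface. Their groups are computed in stages: for the
exterior of a cable link, for two pieces of each half, for the halves,
and for the double. The answer is the group of the Dehn surgery
$S^3_{q/p}(K)$. These groups are then distinguished by citing
\cite{EP2} or, for the figure eight knot, results on hyperbolic Dehn
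filling and Mostow rigidity.

We reach the same groups by placing the surfaces \emph{inside} the
gluing hypersurface. Our manifold is a fiber sum
$X=A\cup_{\Sigma\times S^1}B$, where $\Sigma$ has genus $2$, the piece
$B$ is simply connected, and $A$ is the pullback of a fibered knot
exterior by a map $\theta\colon\Sigma\to S^1$. The surfaces are
\[
\Xi_{p,q}=\{(x,w)\in\Sigma\times S^1\mid w^q=\theta(x)^p\}.
\]
Once $\Xi_{p,q}$ is deleted, the two sides meet in
$\Xi_{p,q}\times(\text{interval})$. The group of the complement is
therefore $\pi_1(A)$ with the image of $\pi_1(\Xi_{p,q})$ killed, and
this is readily identified with the Dehn surgery group. For a torus
knot, the orders of torsion elements modulo the center then recover
$p$. Beyond basic topology and Moser's theorem on area forms, we use
only Gompf's symplectic sum and the textbook descriptions of torus
knots and triangle groups.

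Several ingredients have appeared before. The use of cables and of
Dehn surgery groups comes from \cite{EP1,EP2,PPV,V}. Our ambient
manifolds are not the doubles of \cite{PPV}, but are of the kind
introduced by Fintushel and Stern in \cite[\S2]{FS2}: a surface bundle
built from a fibered knot is summed, along a section, with a manifold
in which the summing surface has simply connected complement. Kim and
Ruberman \cite{KR} also use sums with such manifolds to control the
groups of surface complements. Lemma~\ref{lemma:pullback} is a case of
Thurston's construction \cite{Th}, combined with an observation about
pullbacks by a map $\Sigma\to S^1$ that appears for braided surfaces
in $\Sigma\times S^2$ in \cite[Proposition~2.1]{APY}. What we add is
the placement of the surfaces in the neck, and the computation that
this allows.

\section{Construction}\label{sec:construction}

We regard $S^1$ as the unit circle in $\mathbb{C}$. Let $K\subset S^3$
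be a fibered knot with exterior $M$, and let $N=M\cup(S^1\times D^2)$
be its $0$-surgery, with coordinates in which $\mu=S^1\times\{1\}$ and
$\lambda=\{1\}\times\partial D^2$ are the meridian and the longitude of
$K$. The fibration of $M$ by Seifert surfaces extends to a fibration
$f\colon N\to S^1$, which we may take to be $f(z,w)=z$ on
$S^1\times D^2$. By Moser's theorem the monodromy of $f$ can be chosen
to preserve an area form. Hence $N$ carries a closed $2$-form $\eta$
that restricts to an area form on every fiber.

Let $\Sigma$ be a closed surface of genus $2$ with an area form
$\sigma$, and fix a smooth map $\theta\colon\Sigma\to S^1$ that is
surjective on $\pi_1$. The pullback of the bundle $N$ is the closed
$4$-manifold
\[
Y=\{(x,y)\in\Sigma\times N\mid\theta(x)=f(y)\}.
\]
Write $\Pi\colon Y\to\Sigma$ and $h\colon Y\to N$ for the projections.
Then $\Pi$ is a fiber bundle, and $h$ maps each fiber of $\Pi$
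diffeomorphically onto a fiber of $f$.

\begin{lemma}\label{lemma:pullback}
The form $\omega=\Pi^*\sigma+h^*\eta$ on $Y$ is symplectic. If
$\gamma\subset N$ is an embedded circle meeting every fiber
transversely in $q\geq1$ points, then $h^{-1}(\gamma)$ is a connected
symplectic surface of genus $q+1$.
\end{lemma}

\begin{proof}
The form is closed. Since $\sigma^2$ and $\eta^2$ vanish for reasons
of dimension, $\omega^2=2\,\Pi^*\sigma\wedge h^*\eta$. This is nowhere
zero, because $h^*\eta$ is an area form on the fibers of $\Pi$.

The image of $dh$ contains the tangent planes to the fibers of $f$, so
$h$ is transverse to $\gamma$. The map
$\Pi\colon h^{-1}(\gamma)\to\Sigma$ is the pullback by $\theta$ of the
$q$-fold covering $f\colon\gamma\to S^1$. As $\theta_*$ is onto,
$h^{-1}(\gamma)$ is connected. Its Euler characteristic is $-2q$, so
its genus is $q+1$. On this surface $h$ takes values in a curve, so
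$h^*\eta$ vanishes and $\omega$ restricts to the area form
$\Pi^*\sigma$.
\end{proof}

Identify $h^{-1}(S^1\times D^2)$ with $\Sigma\times D^2$ by writing
$(x,w)$ for the point $(x,(\theta(x),w))$. Then
\[
Y=A\cup(\Sigma\times D^2),\qquad A=h^{-1}(M),\qquad
\partial A=\Sigma\times S^1 .
\]
The surface $S=\Sigma\times\{0\}$ has self-intersection $0$, and it is
symplectic by Lemma~\ref{lemma:pullback}.

For the other summand, take a smooth complex curve of bidegree $(2,3)$
in $\mathbb{CP}^1\times\mathbb{CP}^1$. It has genus $2$ and
self-intersection $12$. Blowing up twelve of its points gives a simply
connected K\"ahler surface $W$, in which the proper transform $F$ has
self-intersection $0$. The group $\pi_1(W\setminus F)$ is normally
generated by a meridian of $F$. It is therefore trivial, since an
exceptional sphere meets $F$ transversely in one point. Scale the
K\"ahler form so that $F$ and $S$ have the same area.

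We now use Gompf's theorem \cite{G}: if two closed symplectic
$4$-manifolds contain connected symplectic surfaces of equal genus and
area and of self-intersection $0$, then the exteriors of the surfaces
can be glued to give a symplectic manifold, whose form agrees with the
original ones outside arbitrarily small neighborhoods of the surfaces.
Apply this to $(Y,S)$ and $(W,F)$, using a neighborhood of $S$ well
inside $\Sigma\times D^2$. We obtain a closed symplectic manifold
\begin{equation}\label{eq:sum}
X_K=A\cup_{\partial A}B,
\end{equation}
whose form equals $\omega$ near $A$. Here $B$ is the exterior of $F$
in $W$ with a collar attached, so $\pi_1(B)=1$. Nothing else about $B$
or the gluing map will matter.

For coprime integers $p$ and $q$ with $q\geq1$, consider the circle
\[
\gamma_{p,q}=\{(z,w)\in\partial M=S^1\times S^1\mid w^q=z^p\}.
\]
It represents $\mu^q\lambda^p$ and meets every fiber of $f$
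transversely in $q$ points. Define
\[
\Xi_{p,q}=h^{-1}(\gamma_{p,q})
=\{(x,w)\in\partial A\mid w^q=\theta(x)^p\}\subset X_K .
\]
Rotating the coordinate $w$ sweeps out the rest of $\partial A$ by
parallel copies of this surface. That is, we have a diffeomorphism
\begin{equation}\label{eq:sweep}
\Xi_{p,q}\times(0,2\pi/q)\longrightarrow\partial A\setminus\Xi_{p,q},
\qquad ((x,w),s)\longmapsto(x,e^{is}w).
\end{equation}

\begin{proposition}\label{prop:surfaces}
The surface $\Xi_{p,q}\subset X_K$ is connected and symplectic, of
genus $q+1$ and self-intersection $0$. Its homology class is
$q[\Xi_{0,1}]$, independently of $p$.
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lemma:pullback} and
\eqref{eq:sweep}. The symplectic orientation of $\Xi_{p,q}$ is the one
lifted from $\Sigma$. So oriented, $\Xi_{p,q}$ is a regular fiber of
$w^q\theta^{-p}\colon\Sigma\times S^1\to S^1$, and is Poincar\'e dual
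in $\partial A$ to $q[w]-p[\theta]\in H^1(\partial A;\zz)$. The class
$[w]$ is dual to $\Xi_{0,1}$. The class $[\theta]$ is dual to
$\theta^{-1}(t)\times S^1$ for a regular value $t$ of $\theta$, and
this surface bounds the oriented $3$-manifold
$\theta^{-1}(t)\times(M\cap f^{-1}(t))$ in $A$.
\end{proof}

\section{Fundamental groups}\label{sec:pi_1}

We write $\ncl{\,\cdot\,}$ for normal closure, and set
\[
G_{p,q}=\pi_1(M)/\ncl{\mu^q\lambda^p}=\pi_1(S^3_{q/p}(K)).
\]

\begin{theorem}\label{thm:fundamental}
For every fibered knot $K$ and all coprime $p,q$ with $q\geq 1$,
\[
\pi_1(X_K\setminus\Xi_{p,q})\cong G_{p,q}.
\]
Moreover, $X_K$ is simply connected.
\end{theorem}

Before proving this we deduce Theorem~\ref{main}, using the torus
knots $T(2,r)$, which are fibered.

\begin{lemma}\label{lemma:torus}
Let $K=T(2,r)$ with $r\geq5$ odd, and suppose that $n=|2rp-q|$ is
greater than $r$. Then $n$ is the largest finite order of an element
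in the quotient of $G_{p,q}$ by its center.
\end{lemma}

\begin{proof}
The standard presentation of the knot group \cite[Chapter~3]{BZ} is
\[
\pi_1(M)=\langle a,v\mid a^2=v^r\rangle,\qquad
\mu=av^{(1-r)/2},\qquad \lambda=a^2\mu^{-2r}.
\]
The element $a^2$ is central. Modulo $a^2$, the element
$b=v^{(1-r)/2}$ satisfies $b^2=v$ and so can replace $v$ as a
generator, and $\mu^q\lambda^p$ becomes $(ab)^{q-2rp}$. Thus
\[
G_{p,q}/\langle a^2\rangle\;\cong\;
\Delta=\langle a,b\mid a^2=b^r=(ab)^n=1\rangle .
\]
Since $\frac12+\frac1r+\frac1n<1$, this is a hyperbolic triangle group
\cite[\S\S9.8, 10.6]{B}. It acts faithfully on the hyperbolic plane,
with $a$, $b$, $ab$ acting as rotations of orders $2$, $r$, $n$ about
the vertices of a triangle, and every non-trivial point stabilizer is
conjugate to $\langle a\rangle$, $\langle b\rangle$ or
$\langle ab\rangle$. A central element of $\Delta$ preserves the
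unique fixed point of each of these three rotations, and so is
trivial. Hence $\Delta$ is the quotient of $G_{p,q}$ by its center.
An isometry of finite order has a fixed point, so the largest finite
order in $\Delta$ is $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $q$, choose any odd $r\geq5$ with $r>q$, and let $X=X_K$ for
$K=T(2,r)$. By Proposition~\ref{prop:surfaces} and
Theorem~\ref{thm:fundamental}, it suffices to show that the
isomorphism type of $G_{p,q}$ determines $p$. The value $p=0$ occurs
only for $q=1$, and gives the trivial group. If $p\neq0$, then
$|2rp-q|\geq 2r-q>r$, so by Lemma~\ref{lemma:torus} the group is
non-trivial and determines $|2rp-q|$. Finally, $|2rp-q|=|2rp'-q|$ with
$p\neq p'$ would give $q=r(p+p')$, contrary to $0<q<r$.

Since $K$ has genus $(r-1)/2$, the Euler characteristic of $X$ is
$e(Y)+e(W)+4=2r+14$. Varying $r$ therefore gives infinitely many such
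manifolds.
\end{proof}

It remains to compute the group of the complement.

\begin{proof}[Proof of Theorem~\ref{thm:fundamental}]
Write $\Xi=\Xi_{p,q}$ and $\gamma=\gamma_{p,q}$. Choose a base point
on $\Xi$, and let $H$ be the image of $\pi_1(\Xi)$ in $\pi_1(A)$.

By \eqref{eq:sum}, $X_K\setminus\Xi$ is the union of $A\setminus\Xi$
and $B\setminus\Xi$ along their common boundary
$\partial A\setminus\Xi$. Only boundary points have been removed from
$A$ and $B$, so the inclusions $A\setminus\Xi\subset A$ and
$B\setminus\Xi\subset B$ are homotopy equivalences. By
\eqref{eq:sweep}, the common boundary is connected and deformation
retracts to a surface isotopic to $\Xi$ in $\partial A$. Since
$\pi_1(B)=1$, the Seifert--Van Kampen theorem gives
\begin{equation}\label{eq:svk}
\pi_1(X_K\setminus\Xi)\cong\pi_1(A)/\ncl{H}.
\end{equation}

The bundles $A\to\Sigma$ and $M\to S^1$ have the same fiber, a Seifert
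surface $\Sigma_K$, and their bases are aspherical. So $h$ induces a
commutative diagram with exact rows
\[
\begin{CD}
1 @>>> \pi_1(\Sigma_K) @>>> \pi_1(A) @>{\Pi_*}>> \pi_1(\Sigma) @>>> 1\\
@. @| @VV{h_*}V @VV{\theta_*}V @.\\
1 @>>> \pi_1(\Sigma_K) @>>> \pi_1(M) @>{f_*}>> \zz @>>> 1.
\end{CD}
\]
It shows that $h_*$ is onto, and that an element of $\pi_1(A)$ is
determined by its images under $\Pi_*$ and $h_*$.

We claim that $H=h_*^{-1}\langle\gamma\rangle$. One inclusion holds
because $h(\Xi)\subset\gamma$. Conversely, suppose that
$h_*\alpha=\gamma^k$. Then $\theta_*\Pi_*\alpha=kq$. The covering
$\Xi\to\Sigma$ is pulled back from the $q$-fold covering of $S^1$, so
$\Pi_*\alpha$ lifts to a loop in $\Xi$. Let $\alpha'\in H$ be its
class. Then $h_*\alpha'$ is a power of $\gamma$ whose image under
$f_*$ is $kq$, so $h_*\alpha'=\gamma^k$. Thus $\alpha$ and $\alpha'$
have the same images under $\Pi_*$ and $h_*$, and
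$\alpha=\alpha'\in H$.

As $h_*$ is onto, the claim shows that it induces an isomorphism
\[
\pi_1(A)/\ncl{H}\cong\pi_1(M)/\ncl{\gamma}=G_{p,q}.
\]
With \eqref{eq:svk}, this proves the first assertion. In particular
$\pi_1(X_K\setminus\Xi_{0,1})\cong\pi_1(S^3)=1$. Every loop in $X_K$
can be pushed off the surface $\Xi_{0,1}$, so $X_K$ is simply
connected.
\end{proof}

\end{document}
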